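\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ddd}{\pmb{\delta}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The centre of the symplectic blob algebra]{The centre and the blocks of the symplectic blob algebra over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the centre of the symplectic blob algebra $b_n^x$ over the polynomial ring in its six parameters. Its idempotents give the blocks over every field, for all parameters and all $n$. For the usual parameterisation by $q,w_1,w_2$ we also find the centre over a field, unless $q$ is a root of unity and $w_1,w_2$ are both integral. It has dimension $2n$, except on an explicit list of parameters where it has dimension $2n+1$. In the remaining case its dimension grows at least quadratically in $n$. The centre of the two-boundary Temperley--Lieb algebra is always a polynomial ring in one variable.
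\end{abstract}
\maketitle

\section*{Introduction}

The \emph{symplectic blob algebra} $b_n^x$ of Green, Martin and Parker \cite{GMP} is a finite-dimensional diagram algebra with six parameters $\ddd=(\delta,\delta_L,\delta_R,\kappa_L,\kappa_R,\kappa_{LR})$. It is a quotient of the two-boundary Temperley--Lieb algebra 2BTL \cite{DN}. The first five parameters are usually written in terms of a bulk parameter $q$ and two exponents $w_1,w_2$.

King, Martin and Parker \cite{KMP} describe the blocks over $\C$. They combine the homomorphisms of \cite{GMP3} with the eigenvalues of one central element $Z_n$, taken from \cite{DN}. Their main theorem has seven cases and assumes $\delta_L\delta_R\kappa_L\kappa_R\ne0$. When $q$ is a root of unity and $w_1,w_2\in\Z$, the blocks not containing the cell module $W^n(b)$ are found only in large rank. Since then Daugherty and Ram \cite{DR} have classified the calibrated modules of 2BTL, and Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy \cite{BDDMP} have given $b_n^x$ a graded cellular basis.

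The blocks are the primitive idempotents of the centre, and here we study the whole centre. For the ordinary Temperley--Lieb algebra in characteristic zero, Giaquinto and Mastnak \cite{GM} show that its dimension does not depend on the parameter. We know of no corresponding result for $b_n^x$.

We find the centre over $\Z[\ddd]$ in Theorem \ref{thm:integral}. From it we read off a single linkage rule, Theorem \ref{thm:blocks}, which gives the blocks with no condition on the field, the parameters or the rank. Our main result, Theorem \ref{thm:main}, describes the centre over a field. Unlike the Temperley--Lieb case, it can be larger than the generic centre, even when $q$ is not a root of unity. Two cases are not fully resolved. If $q$ is a root of unity and both $w_i$ are integral, we prove only a quadratic lower bound and a cubic upper bound on the dimension. We also do not find the centre when both $w_i$ are integral and the two weights on one boundary both vanish, which cannot happen in the parameterisation of \cite{KMP}.

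Section \ref{s:notn} fixes notation. We treat non-integral $w_1$ in \S\ref{s:nonint}, and deduce the integral centre and the blocks in \S\ref{s:blocks}. In \S\ref{s:tbtl} and \S\ref{s:sing} we find the centre of 2BTL and relate central elements to singular vectors. The case of integral $w_1,w_2$ is in \S\ref{s:int}, and \S\ref{s:main} collects the results.

\section{Notation and preliminary definitions}\label{s:notn}

\subsection{Parameters}
Fix $n\ge1$, a commutative ring $R$ and $\ddd\in R^6$. Write $\kappa=\kappa_{LR}$. The ring $R[q]/(q^2+\delta q+1)$ has an involution $\bar q=q^{-1}$. Put $\im(r+sq)=s$ for $r,s\in R$, and define
\[
q^{w_1}=\kappa_L+\delta_Lq^{-1},\qquad q^{w_2}=\kappa_R+\delta_Rq^{-1},\qquad q^{-w_i}=\overline{q^{w_i}}.
\]
For a formal sum $\theta=j+c_1w_1+c_2w_2$ with $j\in\Z$ and $c_i\in\{0,\pm1\}$, let $q^\theta$ be the corresponding product and let $[\theta]=\im q^\theta\in R$. Then $(q-q^{-1})[\theta]=q^\theta-q^{-\theta}$, $[-\theta]=-[\theta]$, and
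\[
\delta=-[2],\quad \delta_L=-[w_1],\quad \delta_R=-[w_2],\quad \kappa_L=[w_1+1],\quad \kappa_R=[w_2+1].
\]
This is the convention GMP2 of \cite{KMP}. Here it does not restrict $\ddd$, since we do not require $q^{w_i}q^{-w_i}=1$.

Over a field $k$ we call $w_i$ \emph{integral} if $[w_i-j]=0$, that is $q^{w_i}\in kq^j$, for some $j\in\Z$. Let $\ell$ be the least positive integer with $[\ell]=0$, or $\infty$ if there is none. By ``$q$ is a root of unity'' we mean $\ell<\infty$.

\subsection{Diagrams}
We use the affine symmetric form of $b_n^x$ \cite[Proposition 7.2.4]{GMP}, drawn with two walls as in \cite[\S3]{DN}.

An \emph{object} is a triple $\la=(l,\ee_1,\ee_2)$, with $l\ge0$ and $\ee_i=\pm1$, such that $m_\la:=l-\frac12(\ee_1+\ee_2)\equiv n-1 \pmod 2$. Its \emph{level} is $|\la|=l$. There are two objects of each level, and those of level $0$ are written $o,o'$. Objects of positive level are \emph{weights}. A \emph{window} is a finite set $\Omega\supseteq\{o,o'\}$ of objects which contains, with each member, all objects of smaller level. Its set of weights is $\Omega^+$. Put $\bn=(n,+,+)$ and $\Omega_n=\{\bn\}\cup\{\la:|\la|<n\}$. This window has $2n-1$ weights.

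A \emph{diagram} from $\mu$ to $\la$ is a rectangle with $|\mu|$ nodes on the bottom and $|\la|$ on the top. It contains disjoint lines, ending at nodes or on the two side walls, and each node is used once. There are no loops and no lines from a wall to itself. The endpoints cut each wall into segments, which carry alternating signs. The top segments carry the signs of $\la$, and the bottom segments those of $\mu$. A line is an \emph{arc} if it joins two nodes on one edge, \emph{propagating} if it joins top to bottom, and \emph{horizontal} if it joins the walls.

The product $gg'$ is $g$ stacked over $g'$, or zero if the objects do not match. A loop is removed with a factor $\delta$. A line from the left wall to itself around a single segment is removed with a factor $\delta_L$ if that segment has sign $+$, and $\kappa_L$ otherwise. The right wall is treated likewise.

Let $A=A_\Omega$ be the resulting $R$-algebra, with basis all diagrams between objects of $\Omega$. It has idempotents $1_\la$, and an anti-involution $*$ which turns diagrams upside down. Let $J$ be the ideal spanned by diagrams without propagating lines. It is a free $R[z]$-module, where $z$ inserts two horizontal lines. Write $h$ for a single horizontal line between $o$ and $o'$, in either direction. For $f\in\{0,\,1,\,z-\kappa\}$ put $A^f=A/fJ$, and put
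\[
B=A^{z-\kappa},\qquad B'=A^1 .
\]
The algebras $1_\bn A1_\bn$, $1_\bn B1_\bn$ and $1_\bn B'1_\bn$ are 2BTL, $b_n^x$ and its quotient $b_n'$.

A diagram is an \emph{up diagram} if it has no horizontal line and all its bottom nodes propagate. For a weight $\la$ of level $l$ there are elementary up diagrams $u_0,\dots,u_l$ to $\la$, each with one non-propagating line. In $u_0$ it joins node $1$ to the left wall, in $u_l$ it joins node $l$ to the right wall, and otherwise it joins nodes $j,j+1$. Put $d_j=u_j^*$ and $e_j=u_jd_j$. A diagram to $\la$ with fewer than $l$ propagating lines has the form $u_jg$. Left multiplication by an up diagram maps diagrams injectively to diagrams, so it can be cancelled in each $A^f$.

For central $x$ write $x_\la=1_\la x$.

\begin{lem}\label{lem:res}
If $\Omega=\Omega_n$ then $x\mapsto x_\bn$ is an isomorphism $Z(A^f)\to Z(1_\bn A^f1_\bn)$.
\end{lem}
\begin{proof}
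Let $x$ be central in $1_\la A^f1_\la$. Every diagram in $xe_j=e_jx$ has both of the forms $u_jg$ and $g'd_j$, so $xe_j=u_jx'd_j$ for some $x'$. Cancelling gives $xu_j=u_jx'$ and $d_jx=x'd_j$. Since $x$ commutes with all $u_jgd_j$, the element $x'$ is again central.

Now let $\la=\bn$. Iterating, for each up diagram $u$ to $\bn$ there is a unique $x_u$ with $xu=ux_u$ and $u^*x=x_uu^*$. Every object of $\Omega_n$ is the source of such a $u$. As $x$ commutes with $ugv^*$, we get $x_ug=gx_v$ for every diagram $g$ between the sources of $v$ and $u$. So $x_u$ depends only on the source of $u$, and these elements form the unique central extension of $x$.
\end{proof}

\subsection{Cell modules}
Let $\Delta_\mu$ be the quotient of $A1_\mu$ by the span of the diagrams which are not up diagrams. Let $W_o=B1_o$. The cell modules of $b_n^x$ are $W^{n,m_\la}_{\ee_1,\ee_2}=1_\bn\Delta_\la$ for $\la\in\Omega_n^+$, and $W^n(b)=1_\bn W_o$, which we label by $b$. A central element of $B$ acts on each by a scalar. As it commutes with $h$, the scalar on $W_o$ does not depend on the choice of $o$.

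Put $w_i^\la=w_i$ if $\ee_i=+$, and $w_i^\la=-w_i-1$ if $\ee_i=-$. A line around a segment of wall $i$ then gives the factor $-[w_i^\la]$ if the segment has sign $\ee_i$, and $[w_i^\la+1]$ otherwise. Define
\[
\theta_\la=-m_\la+\ee_1w_1+\ee_2w_2=1-|\la|+w_1^\la+w_2^\la,\qquad
\beta_\la=\Big[\frac{\theta_\la+\theta_o}2\Big]\Big[\frac{\theta_\la-\theta_o}2\Big],
\]
and $\beta_b=\kappa$. Note that $\theta_{o'}=-\theta_o$. Up to a sign convention, the $\beta_\la$ are the critical values of $\kappa$ in \cite{DN,KMP}. For all objects,
\begin{equation}\label{eq:diff}
\beta_\la-\beta_\mu=\Big[\frac{\theta_\la+\theta_\mu}2\Big]\Big[\frac{\theta_\la-\theta_\mu}2\Big].
\end{equation}
Indeed, $(q-q^{-1})^2=\delta^2-4$ times the right side is $q^{\theta_\la}+q^{-\theta_\la}-q^{\theta_\mu}-q^{-\theta_\mu}$, and this factor can be cancelled when the parameters are indeterminates.

\section{The case of non-integral $w_1$}\label{s:nonint}

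In this section every $[w_1+j]$, $j\in\Z$, is a unit of $R$. We use the blob algebra version of Wenzl's recursion \cite{We}. Let $\la$ have level $l$, put $w=w_1^\la$, and define
\[
p_0=1_\la,\qquad p_1=1_\la+\frac{e_0}{[w]},\qquad p_{j+1}=p_j+\frac{[w-j+1]}{[w-j]}\,p_je_jp_j\quad(1\le j<l).
\]
We have $e_0^2=-[w]e_0$, and $e_1e_0e_1=[w+1]e_1$ if $l\ge2$. With the Temperley--Lieb relations these give, by induction on $j$,
\[
e_ip_j=p_je_i=0\quad(i<j),\qquad e_jp_je_j=-\frac{[w-j]}{[w-j+1]}\,p_{j-1}e_j\quad(1\le j<l).
\]
So $p_\la:=p_l$ is an idempotent fixed by $*$, and $1_\la-p_\la$ factors through objects of lower level. Hence $p=\sum_\la p_\la$ generates the unit ideal, and $Z(A^f)\cong Z(pA^fp)$.

For a weight $\la$ put $\la'=(l-1,\ee_1,-\ee_2)$. Let $g_\la(z)=(z-\beta_\la)g_{\la'}(z)$, with $g_o=g_{o'}=1$. Let $g_\pm$ be the product of the $z-\beta_\la$ over all $\la\in\Omega^+$ with $\ee_1=\pm$.

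\begin{thm}\label{thm:nonint}
There is an isomorphism
\[
Z(A^f)\cong\{(F_+,F_-)\in R[z]/(fg_+)\times R[z]/(fg_-):F_+\equiv F_- \bmod f\}.
\]
The element $(F_+,F_-)$ is fixed by $*$. It acts on $\Delta_\la$ by $F_{\ee_1}(\beta_\la)$ for $\la\in\Omega^+$, and on $J/fJ$ by $F_\pm(z)$.
\end{thm}
\begin{proof}
Put $U_\la=p_\la u_l=p_\la u_lp_{\la'}$ and $\gamma_\la=[w_1^\la-l+1]$. Define
\[
\xi_\la=\beta_\la p_\la+\gamma_\la U_\la U_\la^*,\qquad \xi_o=z1_o,\qquad\xi_{o'}=z1_{o'} .
\]
For $l\ge2$, the last step of the recursion and the identity $d_le_{l-1}u_l=e_{l-1}1_{\la'}$ give
\[
U_\la^*U_\la=-[w_2^\la]\,p_{\la'}+\gamma_{\la'}\gamma_\la^{-1}U_{\la'}U_{\la'}^* .
\]
For $l=1$ we get $U_\la^*U_\la=-[w_2^\la]+\gamma_\la^{-1}z$. By \eqref{eq:diff}, $\beta_\la-\beta_{\la'}=\gamma_\la[w_2^\la]$. So in both cases
\begin{equation}\label{eq:UU}
\gamma_\la U_\la^*U_\la=\xi_{\la'}-\beta_\la p_{\la'},\qquad\text{whence}\qquad \xi_\la U_\la=U_\la\xi_{\la'} .
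\end{equation}

Call a diagram \emph{clean} if it has no arc and no node joined to the left wall. If $g$ is not clean then $pgp=0$. If $g$ is clean then $pgp-g$ involves no clean diagram. So the $pgp$ with $g$ clean form a basis of $pAp$. Each is a product of $U$'s, a power of $h$, and a product of $U^*$'s. By \eqref{eq:UU},
\[
\gamma_\la U_\la F(\xi_{\la'})U_\la^*=(\xi_\la-\beta_\la)F(\xi_\la)
\]
for every polynomial $F$. Thus the basis of $p_\la Ap_\la$ consists of unit multiples of monic polynomials in $\xi_\la$, one of each degree. It follows that $p_\la A^fp_\la\cong R[z]/(fg_\la)$, with $\xi_\la\mapsto z$.

A central element of $pA^fp$ is therefore a sum $\sum F_\la(\xi_\la)$ commuting with all $U_\la$, $U_\la^*$ and $h$. Left multiplication by $U_\la$ is injective on $p_{\la'}A^fp$, as the basis shows. So the conditions are $F_\la\equiv F_{\la'}\bmod fg_{\la'}$ and $F_o\equiv F_{o'}\bmod f$. This gives the isomorphism. The other statements follow from the definition of $\xi_\la$.
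\end{proof}

The same holds with the two walls exchanged.

\section{The integral centre and the blocks}\label{s:blocks}

\subsection{The integral centre}
Here $R$ is one of two rings. The first is $\Z[\ddd]$, with indeterminate parameters. The second is $k[[t_1,\dots,t_6]]$ with parameters $\ddd+(t_1,\dots,t_6)$, for a field $k$ and a given $\ddd\in k^6$.

Let $R_i$ be obtained from $R$ by inverting all $[w_i+j]$. We have $[w_1+j]=\delta_L[j-1]+\kappa_L[j]$, and $[j-1],[j]$ generate the unit ideal. So $[w_1+j]$ is a unit, or a prime dividing no $[w_2+j']$. As $R$ has unique factorisation, $R_1\cap R_2=R$. Put
\[
\Lambda=\Omega^+\cup\{b\},\qquad \Lambda_i^\pm=\{\la\in\Omega^+:\ee_i=\pm\}\cup\{b\}.
\]

\begin{thm}\label{thm:integral}
The action on cell modules identifies $Z(B)$ with the ring of tuples $(a_\la)\in R^\Lambda$ with the following property. For each of the four sets $\Lambda_i^\pm$ there is $F\in R_i[z]$ such that $F(\beta_\la)=a_\la$ for all $\la\in\Lambda_i^\pm$. The same holds for $B'$, with $b$ omitted.

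There is also a central element $\xi=\xi^*$ of $A$ which acts as $z$ on $J$, and as $\beta_\la$ on $\Delta_\la$.
\end{thm}
\begin{proof}
By \eqref{eq:diff} the $\beta_\la$ are distinct on each $\Lambda_i^\pm$. So by Theorem \ref{thm:nonint} the centre of $B$ over the fraction field consists of all tuples. The centre over $R_i$ is cut out by the two conditions with index $i$. Since $B$ is free and $R_1\cap R_2=R$, the centre over $R$ is the intersection of these two rings. The proof for $B'$ is the same.

The case $f=0$ of Theorem \ref{thm:nonint} gives an element $\xi$ over each $R_i$. Over the fraction field it is determined by its action on $J$. So the two elements agree and are defined over $R$.
\end{proof}

By specialising from $\Z[\ddd]$, the element $\xi$ exists over every ring. It replaces $Z_n$, whose eigenvalues in \cite{KMP} all vanish when $[n]=0$.

\subsection{Blocks}
Let $k$ be any field and $\ddd\in k^6$. The \emph{linkage graph} has vertex set $\Lambda$ and three kinds of edge:
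\begin{enumerate}
\item[(a)] between weights $\la,\mu$ with the same signs, if $\beta_\la=\beta_\mu$;
\item[(b)] between weights $\la,\mu$ differing in exactly one sign, if $[(\theta_\la-\theta_\mu)/2]=0$;
\item[(c)] between a weight $\la$ and $b$, if $\beta_\la=\kappa$.
\end{enumerate}
The next proof is an instance of the principle that blocks in a flat family are governed by codimension one; see \cite{Th}.

\begin{thm}\label{thm:blocks}
The blocks of $B$ correspond to the components of the linkage graph. In particular, two cell modules of $b_n^x$ lie in the same block if and only if their labels are connected in the graph for $\Omega_n$. For $B'$ and $b_n'$, delete the vertex $b$.
\end{thm}
\begin{proof}
Let $R=k[[t_1,\dots,t_6]]$. It is complete and local, so central idempotents over $k$ lift uniquely to $R$. They therefore correspond to the subsets $S\subseteq\Lambda$ whose indicator function satisfies Theorem \ref{thm:integral}. The condition for $\Lambda_i^\pm$ says that $\beta_\la-\beta_\mu$ is a unit of $R_i$ whenever $\la,\mu\in\Lambda_i^\pm$ are separated by $S$. This is necessary because $\beta_\la-\beta_\mu$ divides $F(\beta_\la)-F(\beta_\mu)$, and sufficient by the Chinese remainder theorem.

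For weights with the same signs, the difference must be a unit in both $R_1$ and $R_2$, that is, in $R$. This fails exactly in case (a). Suppose that only the second sign differs. Then the first factor in \eqref{eq:diff} is a unit of $R_1$. The second has the form $\pm[w_2+j]$, so it is a non-unit of $R_1$ exactly in case (b). The first sign is symmetric. Finally, if $\kappa-\beta_\la$ is not a unit of $R$, then it is a prime dividing no $[w_i+j]$, since it has the linear term $t_6$. This gives (c). Lemma \ref{lem:res} transfers the result to $b_n^x$ and $b_n'$.
\end{proof}

\begin{lem}\label{lem:flat}
The centre of a block of $B$ or $B'$ with $s$ vertices has dimension at least $s$. If equality holds, it is the reduction of the centre of the lifted block over $R=k[[t_1,\dots,t_6]]$.
\end{lem}
\begin{proof}
The centre of the lifted block is the kernel of a map of free $R$-modules, and has rank $s$. The rank of this map can only drop over $k$. If it does not drop then the cokernel is free, so the kernel commutes with reduction.
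\end{proof}

\section{The centre of 2BTL and an upper bound}\label{s:tbtl}

From now on $R=k$ is a field. For a module $M$ and a weight $\la$, call $v\in1_\la M$ \emph{singular} if $d_jv=0$ for $0\le j\le|\la|$.

\begin{thm}\label{thm:tbtl}
For all parameters, $A$ is torsion-free over $k[\xi]$. The centre of 2BTL is the polynomial ring $k[\xi]$, and 2BTL is free of rank $4^n$ over it.
\end{thm}
\begin{proof}
We first show that the left module $A$ has no nonzero singular vector $x\in1_\la A$. Keep only the diagrams of $x$ with the most endpoints on the left wall. This gives a singular vector for the algebra with $\delta_L=\kappa_L=0$, so we may assume these values. Then $d_0$ kills the diagrams $u_0g$, and maps the others injectively to diagrams. Hence $x=u_0x'$. If $|\la|=1$ then $0=d_1x=hx'$, so $x'=0$. If $|\la|\ge2$ then $d_1u_0=d_0$, and $d_ju_0=u_0d_{j-1}$ for $j\ge2$. So $x'$ is singular, and vanishes by induction.

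The torsion elements form an ideal meeting $J$ in zero. A nonzero element of it in $1_\la A$, with $|\la|$ least, would be singular. So $A$ is torsion-free.

Filtering by the number of propagating lines shows that $G=\prod_{\la\in\Omega^+}(\xi-\beta_\la)$ lies in $J$. Let $x$ be central, and write $x_o=F(z)1_o$. Then $x-F(\xi)$ kills $J$, hence $G$, and so is zero. Lemma \ref{lem:res} now gives the centre of 2BTL. Finally, $1_\bn J1_\bn$ has finite codimension in 2BTL. It has rank $4^n$, since there are $2^n$ up diagrams from level $0$ to $\bn$.
\end{proof}

For $a\in Z(B')$ choose a lift $\tilde a\in A$, and let $\iota(a)$ be the image of $(\xi-\kappa)\tilde a$ in $B$. This is well defined and central. By Theorem \ref{thm:tbtl}, $\iota$ is injective. As $\iota(a)$ kills the image of $J$, we obtain a subalgebra
\begin{equation}\label{eq:iota}
k\oplus\iota Z(B')\subseteq Z(B),\qquad \iota(a)\iota(a')=\iota\big((\xi-\kappa)aa'\big).
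\end{equation}

To bound the centre from above we filter it by level, as is done for the Temperley--Lieb algebra in \cite{GM}. Let $f$ be $1$ or $z-\kappa$, and for a weight $\la$ put
\[
N^f(\la)=\{x\in1_\la A^f1_\la: d_jx=0=xu_j\text{ for all }j\}.
\]
Let $H(\la)$ be the subspace of $1_\la(J/(z-\beta_\la)J)1_\la$ given by the same equations. A subscript $\beta$ on a centre denotes the generalised $\beta$-eigenspace of $\xi$. Note that $Z(B)_\beta\cong Z(B')_\beta$ for $\beta\ne\kappa$.

\begin{lem}\label{lem:bound}
$N^f(\la)$ embeds in $H(\la)$. Consequently
\[
\dim Z(B')_\beta\le\sum_{\beta_\la=\beta}\dim H(\la),\qquad \dim Z(B)_\kappa\le1+\sum_{\beta_\la=\kappa}\dim H(\la),
\]
with sums over $\Omega^+$.
\end{lem}
\begin{proof}
Lift $x\in N^f(\la)$ to $\tilde x\in1_\la A1_\la$. The element $(\xi-\beta_\la)1_\la$ is a combination of diagrams $gd_j$. So $(\xi-\beta_\la)\tilde x=fy$ with $y\in J$. Cancelling $f$ shows that $d_jy$ and $yu_j$ lie in $(z-\beta_\la)J$. This defines a map $x\mapsto y$ to $H(\la)$. If $y=(z-\beta_\la)y'$ with $y'\in J$, then $\tilde x=fy'$ by Theorem \ref{thm:tbtl}, so $x=0$.

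If $x\in Z(A^f)_\beta$ vanishes on all levels below $|\la|$, then $x_\la\in N^f(\la)$. Here $\xi$ acts by $\beta_\la$, so $x_\la=0$ unless $\beta_\la=\beta$. Level $0$ contributes one scalar for $B$, and nothing for $B'$.
\end{proof}

\begin{lem}\label{lem:exist}
For every weight $\la$ we have $N^{z-\kappa}(\la)\ne0$. If $\kappa=\beta_\la$, then $1_\la W_o$ contains a nonzero singular vector, for either choice of $o$.
\end{lem}
\begin{proof}
Both spaces are kernels of matrices that are polynomial in the parameters. So we may take the parameters generic, subject to $\kappa=\beta_\la$ in the second case. Then \S\ref{s:nonint} applies. By \eqref{eq:UU}, the elements $(\xi-\kappa)g_{\la'}(\xi)p_\la$ and $U_\la U_{\la'}\cdots$ (with $|\la|$ factors) are as required. The second serves for both choices of $o$, as $h$ is invertible when $\kappa\ne0$.
\end{proof}

\section{Singular vectors}\label{s:sing}

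Let $M$ be $\Delta_\mu$ or $W_o$, and let $\la$ be a weight of level $l$. Put $D=l-|\mu|$, or $D=l$ for $W_o$. A basis diagram of $1_\la M$ without arcs is determined by the number $a$ of top nodes joined to the left wall. In $\Delta_\mu$ the parity of $a$ is fixed. In $W_o$ it decides whether there is a horizontal line. Let $c_a(v)$ be the coefficient of this diagram in $v$, or zero if there is no such diagram. The \emph{symbol} of $v$ is the binary form $\sum_ac_a(v)X^aY^{D-a}$.

Let $\phi$ be a combination of up diagrams which is singular in $\Delta_\mu$, where $\mu$ is a weight. Each $d_j\phi$ is a combination of diagrams $gd_i$. So if $s$ is a singular vector at $\mu$ in any module, then $\phi s$ is singular. Symbols multiply under this composition.

\begin{lem}\label{lem:tri}
A singular vector with zero symbol is zero.
\end{lem}
\begin{proof}
Suppose not. Among its diagrams with fewest arcs, choose $g$ so that the leftmost node $j+1$ lying on an arc is as far left as possible. Then $d_jg$ is a diagram with one arc fewer. Any diagram of the vector which contributes to $d_jg$ has as many arcs as $g$, so nodes $1,\dots,j$ are not on arcs. It must then have an arc starting at $j+1$. The other end of that arc is read off from $d_jg$: it is the $\max(j,1)$-th top node not on an arc. So only $g$ contributes, a contradiction.
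\end{proof}

Let $\nu_j$ be $-[w_1^\la]$ for even $j$ and $[w_1^\la+1]$ for odd $j$. Put $\Gamma_a=\sum_{j=0}^{a-1}\nu_jq^j$. Since $\nu_0+\nu_1q=q^{w_1^\la+1}$, we have
\begin{equation}\label{eq:Gamma}
\Gamma_{2r}=[r]\,q^{w_1^\la+r},\qquad \Gamma_{2r+1}=-[w_1^\la-r]\,q^r .
\end{equation}
Define $\nu'_j$ and $\Gamma'_a$ likewise from $w_2^\la$. For $\Delta_\mu$ put $h_a=0$. For $W_o$ put $h_a=\kappa$ if diagram $a$ has a horizontal line, and $h_a=1$ otherwise. For a form with coefficients $c_a$ put
\[
E_a=\Gamma_{a+1}c_{a+1}+h_aq^ac_a+q^l\,\overline{\Gamma'_{D-a+1}}\,c_{a-1}\qquad(0\le a\le D).
\]

\begin{prop}\label{prop:E}
The symbol of a singular vector satisfies $E_a=0$ for all $a$. If $\ell=\infty$, every solution (of the right parity, for $\Delta_\mu$) is the symbol of a singular vector.
\end{prop}
\begin{proof}
Fix $a$ and $v$. Let $x_j$ be the coefficient in $v$ of the diagram with $a-1$ top nodes joined to the left wall and a single arc, joining $j$ to $j+1$. Put $x_j=0$ if there is none. For $0\le j\le l$ consider
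\[
x_{j-1}+\delta x_j+x_{j+1}+\mathbf 1_{j\le a}\,\nu_jc_{a+1}+\mathbf 1_{j=a}\,h_ac_a+\mathbf 1_{l-j\le D-a}\,\nu'_{l-j}c_{a-1}.
\]
This equals $c_a(d_0v)$ for $j=0$, and $c_{a-1}(d_jv)$ for $j\ge1$. The first three terms arise when $d_j$ meets the arc. The others arise when it closes a line on the left wall, creates a horizontal line, or closes a line on the right wall. Multiply by $q^j$ and sum. The $x_j$ cancel because $q+\delta+q^{-1}=0$. So if $d_jv=0$ for $0<j<l$, then
\[
E_a=c_a(d_0v)+q^lc_{a-1}(d_lv).
\]
This proves the first claim.

Let $\ell=\infty$. Then the Jones--Wenzl idempotents exist \cite{We}. They kill diagrams with a top arc, preserve symbols, and project onto the vectors killed by all $d_j$ with $0<j<l$. Applying one gives such a vector $v$ with any prescribed symbol. Since $[l]\ne0$, the elements $1,q^l$ are linearly independent over $k$. So if all $E_a$ vanish, then $d_0v$ and $d_lv$ have zero symbol. They are fixed by the Jones--Wenzl idempotent of level $l-1$, so they are zero.
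\end{proof}

The next vectors give homomorphisms of the kind constructed in \cite{CGM,GMP3}.

\begin{cor}\label{cor:wall}
Suppose $[w_1^\la-r]=0$ with $0<2r+1\le l$, and let $\mu=(l-2r-1,-\ee_1,\ee_2)$. Then $1_\la\Delta_\mu$ has a singular vector with symbol $X^{2r+1}$. The same holds for the right wall, with $Y$ in place of $X$.
\end{cor}
\begin{proof}
The only equation is $\Gamma_{2r+1}=0$, so this is clear if $\ell=\infty$. In general write $q^{w_1^\la}=\gamma q^r$ with $\gamma\in k$. Work over $k[[t]]$, with $\delta+t$ in place of $\delta$ and with the left parameters defined by the same relation. Over $k((t))$ we have $\ell=\infty$, so the vector exists. It has no pole, since otherwise its leading coefficient would contradict Lemma \ref{lem:tri}. Now put $t=0$.
\end{proof}

For a form $c$ of degree $l$ define
\[
(Tc)_a=q^{-a}\Gamma_{a+1}c_{a+1}+q^{l-a}\,\overline{\Gamma'_{l-a+1}}\,c_{a-1}.
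\]
Let $V$ be the space of forms $c$ for which $Tc$ has coefficients in $k$. By \eqref{eq:Gamma} this means
\begin{equation}\label{eq:V}
\eta_{a+1}c_{a+1}=\eta'_{l-a+1}c_{a-1},\qquad \eta_{2r}=[r][w_1^\la+1-r],\quad \eta_{2r+1}=[r][w_1^\la-r],
\end{equation}
with $\eta'$ defined from $w_2^\la$. Write $V=V_0\oplus V_1$ according to the parity of $a$. The equations $E_a=0$ for diagrams without a horizontal line say the following.
\begin{equation}\label{eq:W}
\text{A nonzero singular vector of $1_\la W_o$ has symbol $c-Tc$, with $0\ne c\in V_\pi$.}
\end{equation}
Here $\pi$ is the parity of the diagrams with a horizontal line.

An element of $H(\la)$ has a two-sided symbol, which records the diagrams with no arc on either edge. It determines the element, by Lemma \ref{lem:tri} applied on each side. Such a diagram has a horizontal line exactly when its top and bottom values of $a$ have different parity. Using the same equations on each side, and keeping only these diagrams, gives an embedding
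\begin{equation}\label{eq:H}
H(\la)\hookrightarrow\{c\in (V_0\otimes V_1)\oplus(V_1\otimes V_0):(T\otimes1)c=(1\otimes T)c\}.
\end{equation}
Thus $\dim H(\la)\le2\dim V_0\dim V_1$. If the right side is nonzero and $T\ne0$ on $V$, the inequality is strict: take $c=c'\otimes c''\neq0$ with $Tc'\ne0$. Together with Lemma \ref{lem:bound}, this shows $\dim Z(b_n^x)=O(n^3)$ for all parameters.

\section{The case of integral $w_1$ and $w_2$}\label{s:int}

\subsection{Exceptional weights}
Until \S\ref{ss:root} assume that $\ell=\infty$, that both $w_i$ are integral, and that neither $(\delta_L,\kappa_L)$ nor $(\delta_R,\kappa_R)$ is $(0,0)$. Then $q^{w_i}$ is a nonzero multiple of a unique power of $q$. For questions of vanishing we may therefore treat the $w_i$ as integers. By \eqref{eq:diff}, $\beta_\la=\beta_\mu$ if and only if $\theta_\la=\pm\theta_\mu$.

Let $\rho_i$ be the non-negative one of $w_i$ and $-w_i-1$. By symmetry assume $\rho_1\ge\rho_2$. Call $\la$ \emph{dominant} if $w_i^\la=\rho_i$ for both $i$. Call it \emph{exceptional} if it is dominant and
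\[
2\max(\rho_1,\rho_2)+1\le|\la|\le2(\rho_1+\rho_2+1).
\]

\begin{lem}\label{lem:H}
If $\la$ is not exceptional then $\dim H(\la)\le1$. If it is exceptional then $\dim H(\la)$ is at most $4$, at most $3$ when $\beta_\la=0$, and at most $2$ when $\theta_\la=0$.
\end{lem}
\begin{proof}
Let $a$ be the least exponent of $X$ in a nonzero $c\in V_\pi$. Then $\eta_a=0$, so $a\in\{0,1,2w_1^\la+1,2w_1^\la+2\}$. Hence $\dim V_\pi\le2$. If $Tc=0$ then $\Gamma_a=0$, so $a\in\{0,2w_1^\la+1\}$. Hence
\begin{equation}\label{eq:ker}
\dim(V_\pi\cap\ker T)\le1 .
\end{equation}

If $w_1^\la<0$ or $l\le2w_1^\la$, then $\dim V_\pi\le1$ and $T$ is injective on $V_1$. So $\dim H(\la)\le1$ by \eqref{eq:H}. The second wall is symmetric. Now let $\la$ be dominant, and let $a_1\in\{2\rho_1+1,2\rho_1+2\}$ have parity $\pi$. If $l-a_1\ge2\rho_2+1$, then \eqref{eq:V} gives $c_{a_1-2}=c_{a_1-4}=\dots=0$. So $a=a_1$ and $\dim V_\pi\le1$. For $l>2(\rho_1+\rho_2+1)$ this applies to both parities, and $T$ is injective on $V_0$. This settles the non-exceptional case.

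Let $\la$ be exceptional. If $\beta_\la\ne0$, then $1_\la(J/(z-\beta_\la)J)1_\la\cong1_\la W_o\otimes1_\la W_o$, taking $\kappa=\beta_\la$. So $\dim H(\la)\le4$ by \eqref{eq:W}. If $\beta_\la=0$, then either $l=2(\rho_1+\rho_2+1)$ and $\dim V_1\le1$, or $l=2\rho_1+1$ and $\dim V_0\le1$. If the other space has dimension $2$, then $T\ne0$ by \eqref{eq:ker}. So $\dim H(\la)\le3$. If $\theta_\la=0$ then $\rho_1=\rho_2$ and $l=2\rho_1+1$. By symmetry both spaces then have dimension at most $1$.
\end{proof}

For $\vartheta\ge0$, the weights $\mu$ with $\theta_\mu=\pm\vartheta$ are those of positive level in the following table. The second row says which signs differ from the dominant ones.
{\small\[
\begin{array}{c|cccccc}
\mu&\la&\la_1&\la_2&\la_3&\la_4&\la_5\\ \hline
\text{signs}&\text{none}&1&2&\text{none}&1,2&2\\
|\mu|&\rho_1{+}\rho_2{+}1{+}\vartheta&\rho_2{-}\rho_1{+}\vartheta&\rho_1{-}\rho_2{+}\vartheta&\rho_1{+}\rho_2{+}1{-}\vartheta&-|\la_3|&-|\la_1|\\
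\theta_\mu&-\vartheta&-\vartheta&-\vartheta&\vartheta&-\vartheta&\vartheta
\end{array}
\]}%
Before restriction to $\Omega$, the linkage graph on these weights is as follows.
\begin{itemize}
\item If $\vartheta>\rho_1+\rho_2+1$, it is the $4$-cycle $\la,\la_1,\la_4,\la_2$.
\item If $0<\vartheta<\rho_1-\rho_2$, it is the $4$-cycle $\la,\la_3,\la_5,\la_2$.
\item If $0=\vartheta<\rho_1-\rho_2$, it is a single edge.
\item Otherwise $\la$ is exceptional. It is joined to each weight among $\la_1,\la_2,\la_3$ other than itself, and there are no other edges.
\end{itemize}
No other weight is exceptional. In the last case let $s$ be the number of neighbours of $\la$. Then $s=3$ if $\beta_\la\ne0$, $s=0$ if $\vartheta=0$, and $s=2$ otherwise. Write $\Omega^-$ for the window of objects of level less than $|\la|$.

\subsection{The centre of $B'$}

\begin{prop}\label{prop:Bprime}
The dimension of the centre of each block of $B'$ is its number of vertices. If the block is a $4$-cycle, its centre is $k[x,y]/(x^2,y^2)$. Otherwise its centre is the sum of $k$ and an ideal of square zero.
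\end{prop}
\begin{proof}
If no exceptional weight of $\Omega$ has the eigenvalue $\beta$, the first claim follows from Lemmas \ref{lem:flat}, \ref{lem:bound} and \ref{lem:H}. Let $\la\in\Omega$ be exceptional, with $\beta=\beta_\la$. For the window $\Omega^-$, the $\beta$-part of the centre is then spanned by $s$ orthogonal idempotents. So a nilpotent $x\in Z(B')_\beta$ vanishes on $\Omega^-$. It is determined by $x_\la\in N^1(\la)$, in which $1_\la$ has coefficient zero.

Filter $1_\la B'1_\la$ by propagating lines. The sections are sums of bimodules $1_\la\Delta_\mu\otimes1_\la\Delta_\mu$. Singular vectors in $1_\la\Delta_\mu$ exist only if $\beta_\mu=\beta$. They form a space of dimension at most $1$, since the least exponent $a$ in the symbol has fixed parity and $\Gamma_a=0$. So the nilpotent elements form a space of dimension at most $s$. This proves the first claim.

By Lemma \ref{lem:flat} we may now compute with the tuples of Theorem \ref{thm:integral}, over $R=k[[t_1,\dots,t_6]]$. A block which is not a $4$-cycle is a star. Take a tuple vanishing at its middle vertex; its entries lie in the maximal ideal. Two leaves in the same $\Lambda_i^\pm$ have values of $\beta$ differing by a unit of $R_i$. So the tuple is a sum of central elements, each supported on one leaf. Any product of two of these vanishes over $k$.

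List the vertices of a $4$-cycle as $(\la_4,\la_2,\la_1,\la)$ or $(\la_5,\la_2,\la_3,\la)$. Over $R$ write $q^{w_i^\la-\rho_i}=\gamma_i+\tau_iq$, so that $\gamma_i$ is a unit and $\tau_i$ is prime. In the first case put $\chi=\chi'=\tau_1$. In the second put
\[
\chi=\gamma_2\tau_1-\gamma_1\tau_2,\qquad \chi'=\gamma_2\tau_1+\gamma_1\tau_2-\delta\tau_1\tau_2 .
\]
By \eqref{eq:diff}, the conditions on a tuple $(a_1,a_2,a_3,a_4)$ are
\[
a_1\equiv a_2\bmod\chi,\qquad a_3\equiv a_4\bmod\chi',\qquad a_1\equiv a_3,\ \ a_2\equiv a_4\bmod\tau_2 .
\]
Indeed, interpolation can be tested at the height one primes of $R_i$, and at each of these only disjoint pairs of the $\beta_\mu$ coincide. So a basis is $1$, $x=(0,\chi,0,\chi')$, $y=(0,0,\tau_2,\tau_2)$ and $xy$. We have $y^2=\tau_2y$ and $x^2=\chi x+\tau_2^{-1}(\chi'-\chi)xy$. Over $k$ this gives $y^2=0$. It gives $x^2=0$ in the first case, and $(x-\gamma_1y)^2=0$ in the second.
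\end{proof}

\subsection{The centre of $B$}

\begin{prop}\label{prop:B}
If $\kappa=\beta_\la$ for an exceptional $\la\in\Omega$, then $Z(B)=k\oplus\iota Z(B')\oplus k\omega$, where $\omega\ne0$ and $\omega^2=\omega\,\iota Z(B')=0$. Otherwise $Z(B)=k\oplus\iota Z(B')$.
\end{prop}
\begin{proof}
Only $Z(B)_\kappa$ needs attention. The second statement follows from \eqref{eq:iota} and Lemmas \ref{lem:flat}, \ref{lem:bound} and \ref{lem:H}.

Let $\kappa=\beta_\la$ with $\la$ exceptional. No weight of higher level has the eigenvalue $\kappa$. So the ideal generated by the $1_\mu$ with $|\mu|\le|\la|$ contains the whole $\kappa$-part of $B$. By Morita equivalence we may assume that $\la$ has the top level in $\Omega$. Then every element of $N^{z-\kappa}(\la)$ is central.

For $i=1,2,3$ there is a singular vector $\phi_i\in1_\la\Delta_{\la_i}$, also when $\la_i$ has level $0$. Corollary \ref{cor:wall} gives $\phi_1$ and $\phi_2$, with symbols $X^{2\rho_1+1}$ and $Y^{2\rho_2+1}$. For $\phi_3$, write $q^{w_i^\la}=\gamma_iq^{\rho_i}$. The equations of Proposition \ref{prop:E} become
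\[
\gamma_1[r]c_{2r}+\gamma_2[\vartheta+1-r]c_{2r-2}=0\qquad(1\le r\le\vartheta).
\]
So $\phi_3$ exists, and its symbol is divisible by neither $X$ nor $Y$.

\emph{Step 1: three lines in a plane.} Suppose $\vartheta>0$. If $\kappa\ne0$, choose either $o$. If $\kappa=0$, exactly one of $\la_1,\la_3$ has level $0$; take $o=\la_5$ or $o=\la_4$ respectively. Let $s_i\in1_{\la_i}W_o$ be a nonzero singular vector (Lemma \ref{lem:exist}), or $s_i=h$ if $|\la_i|=0$. Then $v_i=\phi_is_i$ is singular; at level $0$ this uses $h^2=\kappa=0$.

We claim that no two $v_i$ are proportional. Compare the powers of $X$ and $Y$ dividing their symbols. If $v_1,v_3$ are proportional then $|\la_3|\ge2\rho_1+1$, which is false. If $v_2$ is proportional to $v_i$, with $i=1$ or $3$, then $|\la_i|\ge2\rho_2+1$. This forces equality, and $\kappa=0$. The symbol of $s_i$ is then a multiple of $Y^{2\rho_2+1}$. By the choice of $o$ this diagram has no horizontal line, contradicting \eqref{eq:W}.

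By \eqref{eq:W}, the space $S$ of singular vectors in $1_\la W_o$ is therefore a plane, containing three distinct lines $kv_i$. If $|\la_i|=0$, then $kv_i$ is the kernel of $v\mapsto vh$ on $S$, by \eqref{eq:ker}.

\emph{Step 2: the upper bound.} Still suppose $\vartheta>0$. Let $x\in Z(B)_\kappa$ with $x_o=0$. By the second statement, its restriction to $\Omega^-$ is $\iota(\sum\alpha_i\epsilon_i)$. Here $\alpha_i\in k$, and $\epsilon_i$ is the block idempotent of the weight $\la_i$ in $B'_{\Omega^-}$. Choose a lift $\tilde x\in\bigoplus_\mu1_\mu A1_\mu$ which equals $(\xi-\kappa)\sum\alpha_i\tilde\epsilon_i$ on $\Omega^-$.

The commutators of $\tilde x$ with $A$ lie in $(z-\kappa)J$, and so does $\tilde x1_o$. Hence $x'=\tilde x/(z-\kappa)$ is a $k[z]$-linear operator on $A1_o$, and it acts on $W_o$. Its commutators with $A$ act as elements of $J$, which kill singular vectors. So $x'$ preserves $S$, and $x'v_i=\phi_ix's_i=\alpha_iv_i$ when $|\la_i|>0$. It also commutes with right multiplication by $h$. Thus it preserves all three lines, and is a scalar on $S$.

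So the $\alpha_i$ are equal, and $Z(B)_\kappa$ restricts to a space of dimension at most $2$ on $\Omega^-$. By Lemmas \ref{lem:bound} and \ref{lem:H},
\[
\dim Z(B)_\kappa\le2+\dim H(\la)\le s+3 .
\]
If $\vartheta=0$, those lemmas give the bound $3=s+3$ directly. The $\kappa$-part of $k\oplus\iota Z(B')$ has dimension $s+2$.

\emph{Step 3: the extra element.} By Proposition \ref{prop:Bprime}, Lemma \ref{lem:flat} and Theorem \ref{thm:nonint}, $*$ fixes $k\oplus\iota Z(B')$ pointwise. So it suffices to find $\omega\in H(\la)\subseteq N^{z-\kappa}(\la)$ with $\omega^*\ne\omega$. If $\kappa\ne0$, take $\omega=v_1v_2^*$.

If $\kappa=0$, there are nonzero singular vectors $\phi\in1_\la\Delta_o$ and $\psi\in1_\la\Delta_{o'}$. For $\vartheta=0$ they are $\phi_1$ and $\phi_2$. Otherwise one of them is $\phi_1$ or $\phi_3$. The other is $\phi_3$ or $\phi_1$ respectively, composed with the vector of symbol $Y^{2\rho_2+1}$. Take $\omega=\phi h\psi^*$, which lies in $H(\la)$ because $h^2=0$. The number of top nodes joined to the left wall has opposite parity in $\omega$ and $\omega^*$.

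Finally, $\omega$ lies in the image of $J$, which is killed by every central element vanishing at level $0$. This gives the stated products.
\end{proof}

\subsection{Roots of unity}\label{ss:root}

\begin{prop}\label{prop:root}
If $\ell<\infty$ and both $w_i$ are integral, then $\dim Z(b_n^x)\ge\lceil n/2\ell\rceil^2$.
\end{prop}
\begin{proof}
As $q^\ell\in k^\times$, there is $0\le r<\ell$ with $[w_1-r]=0$. Then also $[-w_1-1-r']=0$ for $r'=\ell-1-r$. Two uses of Corollary \ref{cor:wall} give a singular vector with symbol $X^{2\ell}$, from any weight $(l,+,+)$ to $(l+2\ell,+,+)$. Likewise we get $Y^{2\ell}$.

Write $n=l+2j\ell$ with $1\le l\le2\ell$, and let $\mu=(l,+,+)$. Composing gives singular vectors $\phi_0,\dots,\phi_j\in1_\bn\Delta_\mu$, where $\phi_i$ has symbol $X^{2i\ell}Y^{2(j-i)\ell}$. Take $0\ne x\in N^{z-\kappa}(\mu)$, by Lemma \ref{lem:exist}. The $(j+1)^2$ elements $\phi_ix\phi_{i'}^*$ lie in $N^{z-\kappa}(\bn)$, so they are central in $b_n^x$.

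They are linearly independent. To see this, keep only the diagrams with fewest arcs. This replaces each $\phi_i$ by its one diagram without arcs. Order the remaining diagrams lexicographically by their numbers of top and of bottom nodes joined to the left wall. The largest pair occurring in $\phi_ix\phi_{i'}^*$ is the largest pair for $x$ plus $(2i\ell,2i'\ell)$, and these are distinct.
\end{proof}

\section{The centre of $b_n^x$}\label{s:main}

Take $\Omega=\Omega_n$. Lemma \ref{lem:res}, Theorem \ref{thm:nonint} and Propositions \ref{prop:Bprime}--\ref{prop:root} now give the main theorem. The multiplication on $\iota Z(b_n')$ is given by \eqref{eq:iota}.

\begin{thm}\label{thm:main}
Let $k$ be any field, $\ddd\in k^6$ and $n\ge1$. The primitive idempotents of $Z(b_n^x)$ are indexed by the components of the linkage graph. Moreover:
\begin{enumerate}
\item[(i)] Suppose that $w_i$ is not integral, for $i=1$ or $i=2$. Then
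\[
Z(b_n')\cong k[z]\Big/\prod_{\ee_i=+}(z-\beta_\la)\ \times\ k[z]\Big/\prod_{\ee_i=-}(z-\beta_\la),
\]
with products over $\la\in\Omega_n^+$ and $\xi\mapsto(z,z)$. The centre of $b_n^x$ is $k\oplus\iota Z(b_n')$, of dimension $2n$.
\item[(ii)] Suppose that both $w_i$ are integral, that $\ell=\infty$, and that neither $(\delta_L,\kappa_L)$ nor $(\delta_R,\kappa_R)$ is $(0,0)$. Then $Z(b_n')$ is the reduction of the ring in Theorem \ref{thm:integral}, with local factors as in Proposition \ref{prop:Bprime}. If $\kappa_{LR}=\beta_\la$ for an exceptional $\la\in\Omega_n^+$, then $Z(b_n^x)=k\oplus\iota Z(b_n')\oplus k\omega$, of dimension $2n+1$. Otherwise $Z(b_n^x)=k\oplus\iota Z(b_n')$, of dimension $2n$.
\item[(iii)] Suppose that both $w_i$ are integral and $\ell<\infty$. Then $\dim Z(b_n^x)\ge\lceil n/2\ell\rceil^2$, for every $\kappa_{LR}$. \qed
\end{enumerate}
\end{thm}

\begin{eg}
In case (ii) with $w_1,w_2\ge0$, the exceptional cell modules are the $W^{n,m}_{+,+}$ with $2\max(w_1,w_2)\le m\le2w_1+2w_2+1$. Take $n=4$, $w_1=w_2=1$ and $\kappa_{LR}=-[2]$. Then $W^{4,3}_{+,+}$, $W^{4,1}_{+,+}$, $W^{4,1}_{+,-}$, $W^{4,1}_{-,+}$ and $W^4(b)$ form a block whose centre has dimension $6$. The other three cell modules are alone in their blocks. So $b_4^x$ has eight cell modules and a centre of dimension nine.
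\end{eg}

\end{document}
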